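\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Gains in model reference adaptive control need not converge unless the plant is of first order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical question of whether the gains of a model reference adaptive controller converge in the absence of persistent excitation is studied. Three standard schemes for linear plants are considered: state feedback, output feedback for relative degree one, and output feedback with augmented error for arbitrary relative degree. It is shown that the gains converge for all bounded references and all initial states if and only if the plant has order one. In fact, one explicit smooth reference, which tends to zero, leaves the gains without a limit for every plant of order at least two, every adaptation gain, and almost every initial state. No disturbance or modeling error is involved. The asymptotic motion of the gains is determined. Also, square integrability is shown to be the exact decay condition on the reference that guarantees convergence.
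\end{abstract}

\section{Introduction}
Does an adaptive controller ever finish adapting? For model reference adaptive control of a linear plant, the stability theorems of \cite{nv78,nlv80,morse80} say that all signals are bounded and that the tracking error tends to zero. About the vector $\theta$ of adjustable gains they say much less. It is bounded and $\dot\theta$ is square integrable, but these properties are shared by $\sin\ln(1+t)$. Thus the theorems do not tell whether the controller approaches any fixed controller, be it the ideal one or not.

Convergence to the ideal gains is well understood. It is ensured by persistent excitation of the regressor \cite{anderson77,morgan77}; see \cite{jenkins18} for the precise kind of stability one obtains. Boyd and Sastry \cite{boyd86} expressed this condition through the spectrum of a stationary reference. They also showed that, when the spectrum is too poor, the gains approach a certain affine subspace. Weaker excitation conditions have been studied for the gradient estimator \cite{barabanov17} and for adaptive laws that use stored data \cite{wang25}. Convergence to {\em some} constant, with no excitation assumed, is a separate question. The answer is affirmative for the pure least squares law \cite[Ch.~4]{ioannou96}. For gradient laws it was given affirmatively by Krsti\'c \cite{krstic96} for a class of adaptive stabilizers; see also \cite{li98} for set point regulation. To our knowledge, the question has remained open for the standard model reference schemes under an arbitrary bounded reference.

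If the regressor can be chosen freely, there is a simple way to prevent convergence. A projection $Q(t)$ that turns more and more slowly can keep a solution of $\dot x=-Q(t)x$ circling forever; a planar construction is in the proof of \cite[Thm.~7]{tuna08}. We use this slow rotation device too. In an adaptive loop, however, the regressor is not free. It is produced by the plant from a single scalar reference, and it depends on the gains. This constraint matters, for it rules out every counterexample when the plant has order one. In higher order we turn the unexcited subspace by modulating the frequency of a sinusoid. Our results for a plant of order $n$ are the following.
\begin{itemize}
\item If $n=1$, the gains converge for every bounded reference and every initial state.
\item If $n\geq2$, the gains have no limit, for almost every initial state, under the reference
\begin{equation}\label{eqn:chirp}
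r(t)=(1+t)^{-1/4}\sin\Big((1+t)\big(2+\sin\ln(1+t)\big)\Big)\,.
\end{equation}
This signal does not depend on the plant, the model, or the adaptation gain.
\item If $n\geq2$, a bound $|r(t)|\leq\bar a(t)$ with $\bar a$ positive and nonincreasing guarantees convergence if and only if $\bar a$ is square integrable.
\item Under output feedback, the set of limit points of the gains can have Hausdorff dimension at least $n-1$.
\end{itemize}

Section~\ref{sec:ps} describes the three schemes and brings them to a common form. Section~\ref{sec:any} locates the possible limit points of nonconvergent gains under an arbitrary reference, which settles the case $n=1$. Section~\ref{sec:slow} analyzes the loop under slowly modulated sinusoids. The main theorems are then collected in Section~\ref{sec:main}.

\section{Notation and definitions}
The Euclidean norm and the matrix norm it induces are written $|\cdot|$. The norms of $L^1$, $L^2$, $L^\infty$ on a time interval are $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$. The interval is $[0,\infty)$ unless another one is named. For a stable proper transfer function $T$, the zero-state response to $f$ is $T[f]$. We often use that the state of an exponentially stable linear time-invariant system with an $L^2$ input is in $L^2$ and tends to zero. Its $L^2$ and $L^\infty$ norms are bounded by a constant times the sum of the norms of the initial state and the input.

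The letter $K$ stands for a positive constant that may change from line to line but never depends on the time interval. We write $f=O(g)$ for the pointwise bound $|f|\leq Kg$. The {\em limit set} of a bounded continuous function consists of its limit points as $t\to\infty$. It is compact and connected. ``Almost every'' and ``null'' refer to Lebesgue measure. A {\em reference} is a bounded, piecewise continuous function $r:[0,\infty)\to\R$.

\section{Problem statement}\label{sec:ps}
In each scheme below the control is $u=\theta^Tw$, with {\em gains} $\theta\in\R^p$ and {\em regressor} $w\in\R^p$. The adaptation gain $\Gamma$ is any symmetric positive definite matrix. The reference model starts at rest. The {\em initial state} comprises the initial values of the plant state, the controller filters, and the adjustable parameters.

\medskip
{\em Scheme 1 (state feedback).} The plant is $\dot X=A_0X+b_0u$ with $X\in\R^n$, and the model is $\dot X_m=A_mX_m+b_mr$. Here $A_m$ is Hurwitz and $(A_m,b_m)$ is controllable. It is assumed that $A_m=A_0+b_0k_x^T$ and $b_m=k_rb_0$ for some $k_x\in\R^n$ and $k_r>0$. With $P_m=P_m^T>0$ satisfying $A_m^TP_m+P_mA_m<0$, one takes
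\[
w=(X,r)\,,\qquad \dot\theta=-\Gamma w\,b_m^TP_m(X-X_m)\,,\qquad p=n+1\,.
\]

For output feedback, the plant is a minimal realization of $\kappa\,n_0(s)/d_0(s)$ with output $y$. Here $\kappa>0$, the polynomials $n_0,d_0$ are monic and coprime, $n_0$ is Hurwitz, and $\deg n_0<\deg d_0=n$. The model $W=n_m/d_m$ has the relative degree of the plant, with $n_m,d_m$ monic and Hurwitz and $\deg d_m\leq n$. The tracking error is $e=y-W[r]$. Let $\lambda=\lambda_0n_m$ be monic and Hurwitz of degree $n-1$, and let $\alpha(s)=(1,s,\ldots,s^{n-2})$. The regressor is
\[
w=\Big(\frac{\alpha}{\lambda}u,\ \frac{\alpha}{\lambda}y,\ y,\ r\Big)\,,\qquad p=2n\,,
\]
where the first two blocks are filter states, absent for $n=1$.

\medskip
{\em Scheme 2 (relative degree one).} The model $W$ is strictly positive real and $\dot\theta=-\Gamma we$.

\medskip
{\em Scheme 3 (arbitrary relative degree).} The model is $W=1/d_m$, with minimal realization $(A_m,b_m,c_m)$. The controller contains the filters $\dot Z=A_mZ+b_mw^T$ and $\dot v=A_mv+b_mu$, and a further scalar parameter $\rho$. With $\gamma>0$, one takes
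\begin{gather*}
\zeta=Z^Tc_m\,,\qquad \psi=\theta^T\zeta-c_m^Tv\,,\qquad \eps=e+\rho\psi\,,\\
\dot\theta=-\nu\Gamma\zeta\eps\,,\qquad \dot\rho=-\gamma\nu\psi\eps\,,\qquad \nu=(1+|\zeta|^2+\psi^2)^{-1}\,.
\end{gather*}

We rely on the classical stability theorem; see \cite[Ch.~6]{ioannou96} for Schemes~1 and~2 and \cite[Ch.~5]{tao03} for Scheme~3.

\begin{fact}\label{fact:bounded}
In each scheme, for every reference and every initial state, the solution exists on $[0,\infty)$, all signals are bounded, and the tracking error tends to zero.
\end{fact}

\begin{definition}[Gain convergence]
A closed loop is {\em gain-convergent} if $\lim_{t\to\infty}\theta(t)$ exists for every reference and every initial state.
\end{definition}

Our aim is to decide which loops are gain-convergent. We first recall the usual error equations. Let $\theta^*$ be the gains for which the loop matches the model, and let $\phi=\theta-\theta^*$. Under output feedback, let $X$ collect the states of the plant and of the two regressor filters. In all schemes, $X$ obeys an exponentially stable linear system with inputs $r$ and $\phi^Tw$. Under output feedback the transfer function from $\phi^Tw$ to $e$ is $\kappa W$. A subscript $r$ will mark the zero-state signals of the loop with $\theta\equiv\theta^*$. Put
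\[
z=X-X_r\quad\mbox{(Schemes 1, 2)}\,,\qquad z=(X-X_r,\ Z-Z_r,\ v-Z\theta^*)\quad\mbox{(Scheme 3)}\,.
\]
To remove $\Gamma$, we replace $\phi,w,\zeta,Z$ once and for all by $\Gamma^{-1/2}\phi$, $\Gamma^{1/2}w$, $\Gamma^{1/2}\zeta$, $Z\Gamma^{1/2}$. Every scheme then takes the form
\begin{equation}\label{eqn:error}
\dot z=Az+b\,\phi^Tw\,,\qquad \dot\phi=-\nu\zeta\eps\,,\qquad w=w_r+Fz\,,\qquad \zeta=\zeta_r+Gz\,,
\end{equation}
with $A$ Hurwitz, $b\neq0$, and $F,G$ constant. Moreover $w_r=H[r]$ and $\zeta_r=(LH)[r]$, where $H$ and $L$ are stable and proper, and the scalar $L$ has no zeros on the imaginary axis. There are two cases.

In the {\em passive case} (Schemes 1 and 2) we have $L=1$, $\zeta=w$, $\nu=1$, and
\begin{equation}\label{eqn:passive}
\eps=c^Tz\,,\qquad A^TP+PA<0\,,\qquad Pb=c
\end{equation}
for some $P=P^T>0$. In Scheme~1, $P=k_rP_m$. In Scheme~2, $P$ is provided by the Meyer--Kalman--Yakubovich lemma \cite[Ch.~3]{ioannou96}, because $A$ is Hurwitz and $c^T(sI-A)^{-1}b=\kappa W$ is strictly positive real.

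In the {\em augmented case} (Scheme 3) we have $L=W$, and $\nu=\nu(\zeta,\psi)$ is smooth and positive. With $\tilde\rho=\rho-\kappa$,
\begin{equation}\label{eqn:aug}
\eps=\kappa\phi^T\zeta+\tilde\rho\psi+c^Tz\,,\qquad \psi=c_m^T\mu\,,\qquad \dot\mu=A_m\mu+Z\dot\phi\,.
\end{equation}
Here $\mu=Z\phi-z_3$ and $c^Tz=e-\kappa c_m^Tz_3$, where $z_3$ is the last block of $z$. The transfer function from $\phi^Tw$ to $c^Tz$ is $\kappa W-\kappa W=0$. Therefore
\begin{equation}\label{eqn:decay}
c^Tz(t)=c^T\exp(A(t-t_0))\,z(t_0)\quad\mbox{for}\quad t\geq t_0\,.
\end{equation}

The gain errors can be identified with polynomials, as the next standard lemma shows.

\begin{lemma}\label{lem:poly}
There is a Hurwitz polynomial $d$ of degree $p-1$ such that $\phi\mapsto q_\phi(s):=d(s)\phi^TH(s)$ is an isomorphism from $\R^p$ onto the real polynomials of degree less than $p$.
\end{lemma}

\begin{proof}
The factor $\Gamma^{1/2}$ does not affect the claim. In Scheme~1 take $d=\det(sI-A_m)$. By controllability, the first $n$ entries of $dH$ form a basis of the polynomials of degree less than $n$. The last entry is $d$. Under output feedback take $d=n_0\lambda_0d_m$, which has degree $2n-1$. Then
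\[
dH=(\alpha d_0/\kappa,\ \alpha n_0,\ \lambda n_0,\ d)\,.
\]
The first $2n-1$ entries have degree at most $2n-2$. A linear relation among them reads $\alpha_1d_0+\alpha_2n_0=0$ with $\deg\alpha_2<n$. Coprimeness forces $\alpha_2=\alpha_1=0$, so the relation is trivial.
\end{proof}

\section{Gains under an arbitrary reference}\label{sec:any}
We begin with the integrability properties that will be used throughout.

\begin{lemma}\label{lem:L2}
For every reference and every solution, $|\phi(t)|$ converges and $\eps$, $\dot\phi$, $\zeta-\zeta_r$ are in $L^2$. In the passive case $z\in L^2$. In the augmented case $\psi,\,\phi^T\zeta\in L^2$ and $\psi\to0$.
\end{lemma}

\begin{proof}
In the passive case the derivative of $z^TPz+|\phi|^2$ is $z^T(A^TP+PA)z$. Thus this function converges and $z\in L^2$. Since $\dot z$ is bounded, $z\to0$, and the claims follow.

In the augmented case $\nu$ lies between two positive constants by Fact~\ref{fact:bounded}, and
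\[
\frac{d}{dt}\big(\kappa|\phi|^2+\tilde\rho^2/\gamma\big)=-2\nu\eps(\eps-c^Tz)\leq-\nu\eps^2+\nu(c^Tz)^2\,.
\]
By \eqref{eqn:decay} we get $\eps\in L^2$, hence $\dot\phi\in L^2$. Now \eqref{eqn:aug} gives $\psi\in L^2$, $\psi\to0$, and $\phi^T\zeta\in L^2$. The derivative $-2\nu\eps\,\phi^T\zeta$ of $|\phi|^2$ is therefore integrable. Also $e=\eps-\rho\psi\in L^2$. Finally, up to exponentially decaying terms,
\[
\zeta-\zeta_r=\big(WF(sI-A)^{-1}b\big)[\phi^Tw]=\big(\kappa^{-1}F(sI-A)^{-1}b\big)[e]\,,
\]
which is in $L^2$.
\end{proof}

\begin{definition}
A vector $\phi\in\R^p$ is {\em resonant} if $q_\phi$ has a root on the imaginary axis or has degree less than $p-1$.
\end{definition}

\begin{theorem}\label{thm:resonant}
For every reference and every solution, either $\phi$ converges or all of its limit points are resonant.
\end{theorem}

\begin{proof}
Let $\bar\phi$ be a limit point that is not resonant. We show that $\phi\to\bar\phi$. After an orthogonal change of coordinates in $\R^p$, the coefficient of $s^{p-1}$ in $q_\phi$ is $c_0\phi_p$ with $c_0\neq0$. In particular $\bar\phi_p\neq0$. Put
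\[
\beta=(L/d)[r]\,,\qquad V=(\beta,\dot\beta,\ldots,\beta^{(p-2)})\,.
\]
Then $V$ is bounded, and $\varphi^T\zeta_r=q_\varphi(d/dt)\beta$ for every constant $\varphi\in\R^p$. Let $\ell=|z|$ in the passive case and $\ell=|\zeta-\zeta_r|+|\phi^T\zeta|$ in the augmented case. This function is bounded and belongs to $L^2$. By the choice of coordinates,
\begin{equation}\label{eqn:low}
\zeta_j=O(|V|+\ell)\quad\mbox{for}\quad j<p\,.
\end{equation}

Let $0<\delta\leq\min\{1,|\bar\phi_p|/2\}$ and let $J$ be an interval on which $|\phi-\bar\phi|\leq\delta$. The constants below do not depend on $\delta$. On $J$ there is a function $\chi$ with
\[
\chi=O(\ell)\,,\qquad \dot\chi=\phi^T\zeta/\phi_p+O(\ell)\,.
\]
Indeed, take $\chi=0$ in the augmented case. In the passive case take $\chi=b^Tz/(|b|^2\phi_p)$ and use that $\dot\phi$ is bounded. The difference $\phi^T\zeta/\phi_p-\bar\phi^T\zeta/\bar\phi_p$ does not involve $\zeta_p$. Hence \eqref{eqn:low} yields
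\[
q_{\bar\phi}(d/dt)\beta=\bar\phi_p\dot\chi+O(\delta|V|+\ell)\,.
\]
Let $B$ be the companion matrix of $q_{\bar\phi}/(c_0\bar\phi_p)$ and put $U=V-(0,\ldots,0,\chi/c_0)$. Then
\[
\dot U=BU+O(\delta|U|+\ell)\,.
\]
The matrix $B$ has no eigenvalue on the imaginary axis. Solving Lyapunov equations on its stable and antistable subspaces, we find a symmetric $Q$ with $B^TQ+QB\leq-I$. Fix $\delta$ so small that
\[
\frac{d}{dt}U^TQU\leq-\frac12|U|^2+K\ell^2\,.
\]
As $U$ is bounded, integration gives $\int_J|U|^2\leq K$, and so $\int_J|V|^2\leq K$. From \eqref{eqn:error}, \eqref{eqn:low}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:travel}
\int_J|\dot\phi_j|\,dt\leq K\Big(\int_J\eps^2dt\Big)^{1/2}\quad\mbox{for}\quad j<p\,.
\end{equation}

Choose $t_l\to\infty$ with $\phi(t_l)\to\bar\phi$. Let $J_l$ be the maximal interval starting at $t_l$ on which $|\phi-\bar\phi|\leq\delta$. By \eqref{eqn:travel}, $\sup_{J_l}|\phi_j-\bar\phi_j|\to0$ for $j<p$. The same holds for $j=p$, because $|\phi|\to|\bar\phi|$ and $\phi_p$ has the sign of $\bar\phi_p$ on $J_l$. Consequently $J_l$ is unbounded for large $l$, and $\phi\to\bar\phi$.
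\end{proof}

\begin{corollary}\label{cor:one}
If $n=1$, each of the three schemes is gain-convergent.
\end{corollary}

\begin{proof}
Here $p=2$. A vector is resonant exactly when one of the two coefficients of $q_\phi$ vanishes, so the resonant vectors form two lines through the origin. If $\phi$ did not converge, its limit set would lie on these lines and, by Lemma~\ref{lem:L2}, on a circle centered at the origin. A finite connected set is a single point, which is a contradiction.
\end{proof}

\section{Gains under a slowly modulated reference}\label{sec:slow}
For $p\geq3$ a resonant vector of given length has room to move, since a pair of imaginary roots of $q_\phi$ can slide along the axis. The following references make this happen. Let $\Omega=\{\omega\in\R^k:0<\omega_1<\cdots<\omega_k\}$.

\begin{definition}\label{def:slow}
A reference $r=a\sum_{j=1}^k\sin\vartheta_j$ is {\em slowly modulated} if the amplitude $a$ is positive, bounded, and $C^1$, the phases $\vartheta_j$ are $C^2$, the frequency vector $\omega=(\dot\vartheta_1,\ldots,\dot\vartheta_k)$ stays in a compact subset of $\Omega$, and
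\[
a\notin L^2\,,\qquad \dot a\in L^2\,,\qquad \dot\omega/a\in L^2\,.
\]
\end{definition}

Throughout this section we fix such a reference with $2k<p$. Note that $\dot\omega\in L^2$.

\subsection{Excited and unexcited directions}
Define
\[
H_j=aH(i\omega_j)e^{i\vartheta_j}\,,\qquad w_0=\im\sum_{j=1}^kH_j\,,\qquad \zeta_0=\im\sum_{j=1}^kL(i\omega_j)H_j\,.
\]

\begin{lemma}\label{lem:steady}
The differences $w_r-w_0$ and $\zeta_r-\zeta_0$ are in $L^2$ and tend to zero.
\end{lemma}

\begin{proof}
Let $\dot\chi=A_1\chi+b_1r$ be the state equation of a stable realization of $H$ or of $LH$. The function
\[
\chi_0=\im\sum_{j=1}^ka(i\omega_jI-A_1)^{-1}b_1e^{i\vartheta_j}
\]
satisfies the same equation with an added term $O(|\dot a|+|\dot\omega|)$, which is in $L^2$. So $\chi-\chi_0$ is in $L^2$ and tends to zero. The direct feedthrough terms of the two outputs coincide.
\end{proof}

Let $S(\omega)\subset\R^p$ be the span of the real and imaginary parts of $H(i\omega_1),\ldots,H(i\omega_k)$. Then
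\begin{equation}\label{eqn:perp}
\phi\perp S(\omega)\iff\prod_{j=1}^k(s^2+\omega_j^2)\ \mbox{divides}\ q_\phi\,.
\end{equation}
By Lemma~\ref{lem:poly}, $\dim S(\omega)=2k$ for all $\omega\in\Omega$. Hence the orthogonal projection onto $S(\omega)$ is smooth in $\omega$. Denote its value at $\omega(t)$ by $\Pi(t)$. With any function $\phi(\cdot)$ we associate
\[
\xi=(H_1^T\phi,\ldots,H_k^T\phi)\in\C^k\,.
\]
Since $\omega$ stays in a compact set,
\begin{equation}\label{eqn:xi}
a|\Pi\phi|+|w_0^T\phi|+|\zeta_0^T\phi|\leq K|\xi|\,,\qquad |\dot\Pi|\leq K|\dot\omega|\,.
\end{equation}

We follow the unexcited subspace $S(\omega)^\perp$ by Kato's parallel transport \cite{kato50}. Let $N(t)\in\R^{p\times(p-2k)}$ solve
\begin{equation}\label{eqn:N}
\dot N=-\dot\Pi N\,,
\end{equation}
where the columns of $N(0)$ are an orthonormal basis of $S(\omega(0))^\perp$.

\begin{lemma}\label{lem:frame}
The columns of $N(t)$ are an orthonormal basis of $S(\omega(t))^\perp$ for all $t$. Moreover $N^T\zeta_0=0$ and $|\dot N^T\phi|\leq K|\dot\omega/a|\,|\xi|$.
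\end{lemma}

\begin{proof}
From $\dot\Pi=\dot\Pi\Pi+\Pi\dot\Pi$ we get $\frac{d}{dt}(\Pi N)=\dot\Pi(\Pi N)$, so $\Pi N\equiv0$. It follows that $\dot N=-\Pi\dot\Pi N$. Thus $N^T\dot N=0$ and $N^TN\equiv I$. The last two claims follow from $\zeta_0\in S(\omega)$, the identity $\dot N^T\phi=-N^T\dot\Pi\,\Pi\phi$, and \eqref{eqn:xi}.
\end{proof}

To estimate the excited part $\xi$ we need a fact on slowly varying observable pairs.

\begin{fact}\label{fact:obs}
Let $(C(\omega),B(\omega))$ be an observable pair that depends continuously on $\omega\in\Omega$. Then, on every bounded interval, each solution of $\dot\chi=B(\omega(t))\chi+f$ satisfies
\[
\|\chi\|_2\leq K\big(\|\chi\|_\infty+\|C(\omega)\chi\|_2+\|f\|_2\big)\,.
\]
\end{fact}

\begin{proof}
For fixed $\omega$ choose $E$ with $B-EC$ Hurwitz, and a symmetric $Q$ with $(B-EC)^TQ+Q(B-EC)=-3I$. Then $B^TQ+QB\leq-2I+|QE|^2C^TC$. By continuity,
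\[
B^TQ+QB\leq-I+KC^TC
\]
holds near $\omega$ with the same $Q$. This inequality is convex in $Q$. A finite partition of unity therefore gives a smooth $Q(\omega)$ that satisfies it, with a single $K$, on the closure of the range of $\omega(\cdot)$. Thus
\[
\frac{d}{dt}\chi^TQ\chi\leq-|\chi|^2+K|C\chi|^2+K|\chi|\big(|f|+|\dot\omega||\chi|\big)\,.
\]
Integration yields
\[
\|\chi\|_2^2\leq K\|\chi\|_\infty^2+K\|C\chi\|_2^2+K\|\chi\|_2\big(\|f\|_2+\|\dot\omega\|_2\|\chi\|_\infty\big)\,,
\]
and the claim follows because $\dot\omega\in L^2$.
\end{proof}

\begin{lemma}\label{lem:excite}
Let $\phi$ and a scalar function $\sigma$ be absolutely continuous on a bounded interval. On that interval,
\begin{align}
\|\xi\|_2&\leq K\big(\|\phi\|_\infty+\|\dot\phi\|_2+\|\zeta_0^T\phi\|_2\big)\,,\label{eqn:exa}\\
\|\xi\|_2&\leq K\big(\|\phi\|_\infty+\|\dot\phi\|_2+\|\sigma\|_\infty+\|\sigma\|_2+\|\dot\sigma-w_0^T\phi\|_2\big)\,.\label{eqn:exb}
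\end{align}
\end{lemma}

\begin{proof}
We have $|\xi|\leq K|\phi|$ and
\[
\dot\xi_j=i\omega_j\xi_j+O\big(|\dot\phi|+(|\dot a|+|\dot\omega|)|\phi|\big)\,.
\]
For fixed $\omega\in\Omega$, regard $\dot\xi_j=i\omega_j\xi_j$ as a real system of order $2k$. It is observable from $\im\sum_jL(i\omega_j)\xi_j=\zeta_0^T\phi$, because $L(i\omega_j)\neq0$ and sinusoids of distinct positive frequencies are linearly independent. For the same reason, the system extended by $\dot\sigma=\im\sum_j\xi_j=w_0^T\phi$ is observable from $\sigma$. Apply Fact~\ref{fact:obs} to these two systems.
\end{proof}

\subsection{Asymptotic motion of the gains}
From now on we write $\tilde w=w-w_0$ and $\tilde\zeta=\zeta-\zeta_0$.

\begin{theorem}\label{thm:motion}
For every solution, $\xi\in L^2$ and there is $\eta\in\R^{p-2k}$ such that
\begin{equation}\label{eqn:motion}
\lim_{t\to\infty}\big(\phi(t)-N(t)\eta\big)=0\,.
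\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:L2} and~\ref{lem:steady}, $\tilde\zeta\in L^2$. In the augmented case $\zeta_0^T\phi=\zeta^T\phi-\tilde\zeta^T\phi\in L^2$, so \eqref{eqn:exa} gives $\xi\in L^2$. In the passive case put $\sigma=b^Tz/|b|^2$. Then $\sigma$ and $\dot\sigma-w_0^T\phi=b^TAz/|b|^2+\tilde\zeta^T\phi$ are in $L^2$, so \eqref{eqn:exb} gives $\xi\in L^2$. By Lemma~\ref{lem:frame},
\[
\Big|\frac{d}{dt}N^T\phi\Big|=\big|\dot N^T\phi-\nu\eps N^T\tilde\zeta\big|\leq K\big(|\dot\omega/a|\,|\xi|+|\eps|\,|\tilde\zeta|\big)\,.
\]
The right side is integrable, so $N^T\phi$ has a limit $\eta$. Then $|\Pi\phi|^2=|\phi|^2-|N^T\phi|^2$ also converges. Its limit must be zero, since $a|\Pi\phi|\in L^2$ by \eqref{eqn:xi} whereas $a\notin L^2$. Now \eqref{eqn:motion} follows from $\phi=\Pi\phi+NN^T\phi$.
\end{proof}

\subsection{Exceptional initial states}
Theorem~\ref{thm:motion} leaves open that $\eta=0$, that is, that the ideal gains are learned. We show that this is exceptional. The argument is a cone estimate of the kind used for stable manifolds, although the unexcited directions here are neutral rather than unstable.

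Let $\nu_0=1$ and $\eps_0=c^Tz$ in the passive case. Let $\nu_0=\nu(\zeta_0,0)$ and $\eps_0=\kappa\zeta_0^T\phi$ in the augmented case. Consider the linear system
\begin{equation}\label{eqn:linear}
\dot z=Az+b(w_0^T\phi+f)\,,\qquad \dot\phi=-\nu_0\zeta_0(\eps_0+g)+h
\end{equation}
with state $x=(z,\phi)$ and inputs $f,g,h$, where $g=0$ in the passive case. Put
\[
\|x\|_*=\|x\|_\infty+\|z\|_2+\|\xi\|_2\,.
\]

\begin{lemma}\label{lem:linear}
On every interval $[t_0,t_1]$, the solutions of \eqref{eqn:linear} satisfy $\|x\|_*\leq KR$, where
\[
R=|x(t_0)|+\|f\|_2+\|g\|_2+\|h\|_1+\|h\|_2\,.
\]
\end{lemma}

\begin{proof}
In the passive case, \eqref{eqn:passive} gives
\[
\frac{d}{dt}\big(z^TPz+|\phi|^2\big)=z^T(A^TP+PA)z+2fc^Tz+2\phi^Th\,.
\]
Hence $\|x\|_\infty^2+\|z\|_2^2\leq KR(\|x\|_\infty+\|z\|_2)$, so that $\|x\|_\infty+\|z\|_2\leq KR$. Then $\|\dot\phi\|_2\leq KR$, and \eqref{eqn:exb} with $\sigma=b^Tz/|b|^2$ gives $\|\xi\|_2\leq KR$.

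In the augmented case $\nu_0$ lies between two positive constants, and
\[
\frac{d}{dt}|\phi|^2=-2\kappa\nu_0(\zeta_0^T\phi)^2-2\nu_0g\,\zeta_0^T\phi+2\phi^Th\,.
\]
In the same way we get $\|\phi\|_\infty+\|\zeta_0^T\phi\|_2\leq KR$, and then $\|\dot\phi\|_2\leq KR$. Now \eqref{eqn:exa} gives $\|\xi\|_2\leq KR$. By \eqref{eqn:xi}, the input of the stable equation for $z$ has $L^2$ norm at most $KR$. Thus $\|z\|_\infty+\|z\|_2\leq KR$.
\end{proof}

\begin{theorem}\label{thm:null}
In the augmented case, suppose in addition that $a(t)\to0$. Then, in both cases, the initial states for which $\eta=0$ form a null set.
\end{theorem}

\begin{proof}
We treat both cases together; in the passive case $\tilde\rho$, $\psi$, $\mu$, $Z$, and $g$ are to be read as zero. The closed loop \eqref{eqn:error} is \eqref{eqn:linear} with $\eps=\eps_0+g$ and
\begin{equation}\label{eqn:fgh}
f=\tilde w^T\phi\,,\qquad g=\kappa\tilde\zeta^T\phi+\tilde\rho\psi+c^Tz\,,\qquad h=-(\nu\zeta-\nu_0\zeta_0)\eps\,.
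\end{equation}

{\em Step 1: Small tails.} Consider a solution with $\eta=0$. Then $\phi\to0$, and so $z\to0$. We can write
\[
\dot z=(A+b\phi^TF)z+b\,\phi^Tw_r\,.
\]
The system matrix tends to the Hurwitz matrix $A$. Also $\phi^Tw_r\in L^2$ by Theorem~\ref{thm:motion}, \eqref{eqn:xi}, and Lemma~\ref{lem:steady}. Hence $z\in L^2$. Together with Lemmas~\ref{lem:L2} and~\ref{lem:steady}, this shows that $\tilde w,\tilde\zeta,\psi,\eps$ are in $L^2$ and tend to zero. In the augmented case $r\to0$, so $Z_r\to0$ and $Z\to0$.

Given integers $M,T\geq1$ and $\delta\in(0,1]$, call a solution with $\eta=0$ {\em small} if, on $[T,\infty)$,
\begin{itemize}
\item $|\tilde\rho|\leq M$, $|\phi|\leq\delta$, and $|Z|\leq\delta$;
\item the $L^2$ and $L^\infty$ norms of $\tilde w,\tilde\zeta,\psi,\eps$ are at most $\delta$.
\end{itemize}
For each solution with $\eta=0$ there is an $M$ such that, whatever $\delta$ is, the solution is small for all large $T$.

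{\em Step 2: Differences of small solutions.} Fix $M$. The constants below may depend on $M$, but not on $\delta$, $T$, or the solutions. Take two small solutions, mark the second by a prime, and mark differences by a hat. Let $D$ be the distance between their states $(z,\phi,\tilde\rho)$ at time $T$. On an interval $[T,t_1]$ put
\[
Y=\|\hat x\|_*+\|\hat\eps\|_2+\|\hat\psi\|_2+\|\hat\rho\|_\infty\,.
\]
The pairs $(\zeta,\psi)$, $(\zeta',\psi')$, and $(\zeta_0,0)$ stay in a fixed ball, on which $\nu\zeta$ and $\nu\psi$ are Lipschitz. Therefore
\begin{align*}
|\hat f|&\leq|\tilde w||\hat\phi|+K|\hat z||\phi'|\,,\\
|\hat h|+|\dot{\hat\rho}|&\leq K\big(|\tilde\zeta|+|\psi|\big)|\hat\eps|+K\big(|\hat z|+|\hat\psi|\big)|\eps'|\,.
\end{align*}
It follows that
\begin{equation}\label{eqn:fh}
\|\hat f\|_2+\|\hat h\|_1+\|\hat h\|_2\leq K\delta Y\,,\qquad \|\hat\rho\|_\infty\leq D+K\delta Y\,.
\end{equation}
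Since $\dot{\hat\phi}=-\nu_0\zeta_0\hat\eps+\hat h$, we also have $\|\dot{\hat\phi}\|_2\leq KY$. In the augmented case, \eqref{eqn:aug} gives
\[
\dot{\hat\mu}=A_m\hat\mu+Z\dot{\hat\phi}+\hat Z\dot\phi'\,,
\]
where $|Z|\leq\delta$, $|\hat Z|\leq K|\hat z|$, and $|\dot\phi'|\leq K\delta$. Also $|\hat\mu(T)|\leq KD$, because $\mu=Z\phi-z_3$. Hence $\|\hat\psi\|_2\leq K(D+\delta Y)$. Next,
\[
\hat g=\kappa\tilde\zeta^T\hat\phi+\kappa(G\hat z)^T\phi'+\tilde\rho\hat\psi+\hat\rho\psi'+c^T\hat z\,,
\]
and $\|c^T\hat z\|_2\leq KD$ by \eqref{eqn:decay}. So $\|\hat g\|_2\leq K(D+\delta Y)$.

The difference $\hat x$ solves \eqref{eqn:linear} with inputs $\hat f,\hat g,\hat h$. Lemma~\ref{lem:linear} thus gives $\|\hat x\|_*\leq K(D+\delta Y)$. The same bound holds for $\|\hat\eps\|_2$, because $\hat\eps=\hat\eps_0+\hat g$ and $\|\hat\eps_0\|_2\leq K\|\hat x\|_*$. Adding up, $Y\leq K(D+\delta Y)$. As $Y$ is finite, for small $\delta$ we conclude that
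\begin{equation}\label{eqn:Y}
Y\leq KD\quad\mbox{for all}\quad t_1>T\,.
\end{equation}

{\em Step 3: A Lipschitz graph.} Let $T$ be so large that the $L^2$ norm of $\dot\omega/a$ on $[T,\infty)$ is at most $\delta$. By Lemma~\ref{lem:frame},
\[
\Big|\frac{d}{dt}N^T\hat\phi\Big|=\big|\dot N^T\hat\phi+N^T\hat h\big|\leq K|\dot\omega/a|\,|\hat\xi|+|\hat h|\,.
\]
Integrate over $[T,\infty)$ and use $\hat\phi\to0$, \eqref{eqn:fh}, and \eqref{eqn:Y}. This gives $|N(T)^T\hat\phi(T)|\leq K\delta D$. Now fix $\delta=\delta(M)$ so small that \eqref{eqn:Y} holds and $K\delta\leq1/2$. At time $T$ we then have
\[
|\hat z|^2+|\Pi\hat\phi|^2+\hat\rho^2=D^2-|N^T\hat\phi|^2\geq\frac34D^2\,.
\]
Let $E_{M,T}$ be the set of states at time $T$ of small solutions. The last inequality says that the projection $(z,\phi,\tilde\rho)\mapsto(z,\Pi(T)\phi,\tilde\rho)$ is injective on $E_{M,T}$ and has a Lipschitz inverse. Its range lies in a subspace of codimension $p-2k\geq1$. So $E_{M,T}$ is null for all large $T$.

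The map from the initial state to the state at time $T$ is a $C^1$ diffeomorphism onto an open set. Hence the preimage of $E_{M,T}$ is null. By Step~1, countably many such preimages cover all initial states with $\eta=0$.
\end{proof}

\section{Plant order and gain convergence}\label{sec:main}
We now return to the gains $\theta=\theta^*+\Gamma^{1/2}\phi$ of the three schemes.

\begin{theorem}\label{thm:wander}
Let $r$ be slowly modulated with $2k<p$, and with $a(t)\to0$ in the case of Scheme~3. If $\omega(t)$ has no limit, then $\theta(t)$ has no limit for almost every initial state. If $k=1$ and $\omega(t)$ has a limit, then $\theta(t)$ has a limit for every initial state.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:null}, $\eta\neq0$ for almost every initial state. Suppose that $\eta\neq0$ and $\phi\to\bar\phi$. By \eqref{eqn:motion}, $|\bar\phi|=|\eta|>0$ and $\bar\phi\perp S(\bar\omega)$ for each limit point $\bar\omega$ of $\omega$. The nonzero polynomial $q_{\bar\phi}$ has finitely many roots, so by \eqref{eqn:perp} the limit set of $\omega$ is finite. Being connected, it is a single point. This proves the first claim.

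For $k=1$, solve $d\bar N/d\omega=-(d\Pi/d\omega)\bar N$ on $(0,\infty)$ with $\bar N(\omega(0))=N(0)$. Uniqueness in \eqref{eqn:N} gives $N(t)=\bar N(\omega(t))$. The second claim now follows from \eqref{eqn:motion}.
\end{proof}

The following is the main result of the paper.

\begin{theorem}\label{thm:main}
Each of Schemes~1, 2, and~3 is gain-convergent if and only if $n=1$. If $n\geq2$, then under the reference \eqref{eqn:chirp} the gains have no limit for almost every initial state.
\end{theorem}

\begin{proof}
The case $n=1$ is Corollary~\ref{cor:one}. If $n\geq2$, then $p\geq3$. The reference \eqref{eqn:chirp} has $k=1$, $a(t)=(1+t)^{-1/4}$, and
\[
\omega(t)=2+\sin\ln(1+t)+\cos\ln(1+t)\in[2-\sqrt2,\,2+\sqrt2]\,.
\]
Clearly $a\to0$, $a\notin L^2$, and $\dot a\in L^2$. Also $|\dot\omega|/a\leq\sqrt2\,(1+t)^{-3/4}$ is in $L^2$. Since $\omega$ has no limit, Theorem~\ref{thm:wander} applies.
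\end{proof}

As an example, take the double integrator $\ddot y=u$ with the model $\ddot y_m+\dot y_m+y_m=r$. Use Scheme~1 with $w=(y,\dot y,r)$ and $\Gamma=I$. Then $\theta^*=(-1,-1,1)$ and $q_\phi=\phi_1+\phi_2s+\phi_3(s^2+s+1)$. By \eqref{eqn:perp}, $S(\omega)^\perp$ is spanned by $(\omega^2-1,-1,1)$. Under the reference \eqref{eqn:chirp}, with or without the factor $(1+t)^{-1/4}$, Theorems~\ref{thm:motion} and~\ref{thm:null} give
\[
\theta(t)=\begin{bmatrix}-1\\-1\\1\end{bmatrix}
+\frac{\eta}{\sqrt{(\omega(t)^2-1)^2+2}}\begin{bmatrix}\omega(t)^2-1\\-1\\1\end{bmatrix}+o(1)\,,
\]
with $\eta\neq0$ for almost every initial state. The tracking error vanishes while the gains travel back and forth along a circular arc.

\begin{remark}
Since \eqref{eqn:chirp} tends to zero, it has the same autocovariance as the zero reference. Under the latter the gains converge, by the next theorem. Thus the spectrum of the reference, which governs exponential convergence to $\theta^*$ \cite{boyd86}, does not determine whether $\theta$ has a limit.
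\end{remark}

We next determine how fast the reference has to decay for convergence to be guaranteed.

\begin{theorem}\label{thm:envelope}
Consider any of the three schemes with $n\geq2$. Let $\bar a:[0,\infty)\to(0,\infty)$ be nonincreasing. If $\bar a\in L^2$, the gains converge for every reference with $|r|\leq\bar a$ and every initial state. If $\bar a\notin L^2$, there is a smooth reference with $|r|\leq\bar a$ under which the gains have no limit for almost every initial state.
\end{theorem}

\begin{proof}
If $r\in L^2$, then $\zeta_r\in L^2$. Lemma~\ref{lem:L2} gives $\zeta,\eps\in L^2$, so $\dot\phi\in L^1$.

Let $\bar a\notin L^2$. We may assume $\bar a\to0$, since otherwise we can replace $\bar a$ by a small multiple of $(1+t)^{-1/2}$. Let $a(t)$ be the average of $\bar a(t+\cdot)$ against a smooth probability density with compact support in $(0,1)$. Then $a$ is smooth and nonincreasing, and $\bar a(t+1)\leq a(t)\leq\bar a(t)$. In particular $a\to0$ and $a\notin L^2$. The derivative $\dot a$ is bounded and integrable, hence in $L^2$. Put
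\[
\tau(t)=1+\int_0^ta^2\,,\qquad \omega=2+\sin\ln\tau\,,\qquad r(t)=a(t)\sin\int_0^t\omega\,.
\]
Then $\int_0^\infty(\dot\omega/a)^2\leq\int_0^\infty\dot\tau/\tau^2=1$. Moreover $\omega$ has no limit, because $\tau\to\infty$. Theorem~\ref{thm:wander} applies.
\end{proof}

Finally, with several frequencies the gains can wander over much more than an arc.

\begin{theorem}\label{thm:dim}
Consider any of the three schemes with $n\geq2$, and let $k=\lfloor(p-1)/2\rfloor$, so that $k=n-1$ under output feedback. There is a smooth reference under which the limit set of $\theta$ has Hausdorff dimension at least $k$ for almost every initial state.
\end{theorem}

\begin{proof}
Take $a(t)=(1+t)^{-1/4}$ and $\omega_j(t)=3j+\sin(\beta_j\ln(1+t))$, where $\beta_1,\ldots,\beta_k$ are rationally independent. The resulting reference is slowly modulated. By Kronecker's theorem, the limit set of $\omega$ is the cube $\prod_j[3j-1,3j+1]$.

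Consider a solution with $\eta\neq0$, and let $\Lambda$ be the limit set of $\phi$. By \eqref{eqn:motion} and compactness, each $\bar\phi\in\Lambda$ is nonzero and orthogonal to $S(\bar\omega)$ for some $\bar\omega$ in the cube, and every point of the cube occurs in this way. The quotient of $q_{\bar\phi}$ by $\prod_j(s^2+\bar\omega_j^2)$ is a nonzero real polynomial of degree at most one. So $i\bar\omega_1,\ldots,i\bar\omega_k$ are the only roots of $q_{\bar\phi}$ in the open upper half-plane, and they are simple. Therefore $\bar\omega$ is a function of $\bar\phi\in\Lambda$. By the implicit function theorem this function is locally Lipschitz. It maps $\Lambda$ onto a $k$-dimensional cube, and a locally Lipschitz map does not increase Hausdorff dimension.
\end{proof}

\section{Conclusion}
We determined when the gains of three standard model reference adaptive controllers are guaranteed to converge without an excitation assumption. This is so exactly for plants of order one. In every higher order, a sinusoid with a slowly wandering frequency carries the gains along with the unexcited subspace, and from almost every initial state they never settle. A decaying bound on the reference excludes this only if the bound is square integrable. The results concern continuous-time gradient laws in the ideal setting. Discrete-time schemes and laws modified by leakage or dead zones were not considered.

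\begin{thebibliography}{99}
\bibitem{anderson77} B.D.O. Anderson. Exponential stability of linear equations arising in adaptive identification. {\em IEEE Trans. Automat. Control}, 22:83--88, 1977.

\bibitem{barabanov17} N. Barabanov and R. Ortega. On global asymptotic stability of $\dot x=-\phi(t)\phi^\top(t)x$ with $\phi$ not persistently exciting. {\em Systems Control Lett.}, 109:24--29, 2017.

\bibitem{boyd86} S. Boyd and S.S. Sastry. Necessary and sufficient conditions for parameter convergence in adaptive control. {\em Automatica}, 22:629--639, 1986.

\bibitem{ioannou96} P.A. Ioannou and J. Sun. {\em Robust Adaptive Control}. Prentice-Hall, 1996.

\bibitem{jenkins18} B.M. Jenkins, A.M. Annaswamy, E. Lavretsky, and T.E. Gibson. Convergence properties of adaptive systems and the definition of exponential stability. {\em SIAM J. Control Optim.}, 56:2463--2484, 2018.

\bibitem{kato50} T. Kato. On the adiabatic theorem of quantum mechanics. {\em J. Phys. Soc. Japan}, 5:435--439, 1950.

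\bibitem{krstic96} M. Krsti\'c. Invariant manifolds and asymptotic properties of adaptive nonlinear stabilizers. {\em IEEE Trans. Automat. Control}, 41:817--829, 1996.

\bibitem{li98} Z.-H. Li and M. Krsti\'c. Geometric/asymptotic properties of adaptive nonlinear systems with partial excitation. {\em IEEE Trans. Automat. Control}, 43:419--425, 1998.

\bibitem{morgan77} A.P. Morgan and K.S. Narendra. On the stability of nonautonomous differential equations $\dot x=[A+B(t)]x$, with skew symmetric matrix $B(t)$. {\em SIAM J. Control Optim.}, 15:163--176, 1977.

\bibitem{morse80} A.S. Morse. Global stability of parameter-adaptive control systems. {\em IEEE Trans. Automat. Control}, 25:433--439, 1980.

\bibitem{nlv80} K.S. Narendra, Y.-H. Lin, and L.S. Valavani. Stable adaptive controller design, part II: proof of stability. {\em IEEE Trans. Automat. Control}, 25:440--448, 1980.

\bibitem{nv78} K.S. Narendra and L.S. Valavani. Stable adaptive controller design---direct control. {\em IEEE Trans. Automat. Control}, 23:570--583, 1978.

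\bibitem{tao03} G. Tao. {\em Adaptive Control Design and Analysis}. Wiley, 2003.

\bibitem{tuna08} S.E. Tuna. Sufficient conditions on observability grammian for synchronization in arrays of coupled time-varying linear systems. arXiv preprint, 2008.

\bibitem{wang25} J. Wang, S. Baldi, and H.J. van Waarde. Bridging model reference adaptive control and data informativity. arXiv:2502.21091, 2025.
\end{thebibliography}
\end{document}
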